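\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\OptGeo}{OptGeo}
\DeclareMathOperator{\Id}{Id}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On midpoints and the isometry group of $RCD^*(K,N)$-spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the isometries of an $RCD^*(K,N)$-space form a Lie group. It uses neither tangent cones nor Gromov--Hausdorff convergence: small subgroups are excluded by comparing a random geodesic with its two halves. We also give short proofs of the sharp bound for the dimension of the group and of the classification in the case of equality.
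\end{abstract}
\maketitle

\section{Introduction.}

Lott--Villani \cite{LV} and Sturm \cite{St} used optimal transport to say what it means for a metric measure space to have Ricci curvature at least $K$ and dimension at most $N$. The class $RCD^*(K,N)$ is obtained from the reduced form of their condition \cite{BS} by asking that the Sobolev space $W^{1,2}$ be Hilbert; see \cite{EKS}.

By a theorem of Myers and Steenrod \cite{MS}, the isometries of a Riemannian manifold form a Lie group. This was extended to Alexandrov spaces in \cite{FY}, and to Ricci limit spaces in \cite{CC,CN}. The purpose of this note is to simplify the proof of the following extension, due to Guijarro and Santos-Rodr\'iguez \cite{GS} and, independently, to Sosa \cite{So}.

\begin{mainthm}\label{thm:lie}
If $(X,d,\mm)$ is an $RCD^*(K,N)$-space, with $K\in\mathbb{R}$ and $N\in[1,\infty)$, then the group $\Iso(X)$ of all isometries of $(X,d)$ is a Lie group.
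\end{mainthm}

Isometries are not required to preserve $\mm$. The proofs in \cite{GS,So} start from the Gleason--Yamabe theorem and from the results of Gigli--Rajala--Sturm \cite{GRS} on optimal maps. They continue with a blow-up: one chooses a point with Euclidean tangent cone, finds a scale adapted to each small subgroup, takes an equivariant Gromov--Hausdorff limit, and reaches a contradiction in $\Iso(\mathbb{R}^k)$. The point is supplied by the structure theory of Mondino--Naber \cite{MN}, which in turn depends on Gigli's splitting theorem \cite{Gi}.

We keep the two starting results and dispense with the blow-up and all the theory behind it. Given a compact group $H$ of isometries, call a pair $(x,y)$ \emph{long} if more than half of the orbit $Hy$ is closer to $x$ than $y$ is. By the triangle inequality, at most one half of a geodesic has a long pair of endpoints, and if one does, then so does the whole geodesic. But if $H$ is infinite and very small, a random geodesic and each of its halves are long with probability close to $1/2$. These two facts are incompatible.

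For completeness we also give short proofs of the other two results of \cite{GS}, whose analogues for Alexandrov spaces are in \cite{GG}. The dimension of $\Iso(X)$ is its dimension as a Lie group, or equivalently its Hausdorff dimension for a Riemannian metric.

\begin{mainthm}\label{thm:dim}
Let $X$ be as in Theorem \ref{thm:lie} and let $n=\lfloor N\rfloor$. Then $\dim\Iso(X)\le n(n+1)/2$.
\end{mainthm}

\begin{mainthm}\label{thm:rigid}
If equality holds in Theorem \ref{thm:dim}, then $(X,d)$ is isometric to $\mathbb{R}^n$, $\mathbb{S}^n$, $\mathbb{R}P^n$ or $\mathbb{H}^n$, with a Riemannian metric of constant curvature.
\end{mainthm}

Section 2 states the results that we quote. Section 3 studies long pairs, and Section 4 proves Theorem \ref{thm:lie}. Sections 5 and 6 prove Theorems \ref{thm:dim} and \ref{thm:rigid}.

The closest earlier work is \cite{GS,So}. The transport to two Dirac masses in Lemma \ref{lem:rcd} is the device of \cite[Lemma 4.1]{So}. Invariant measures for compact groups of isometries were studied in \cite{SR}; we need only the ordinary average. The reduction of Theorem \ref{thm:dim} to a single orbit is a suggestion of A.~Lytchak recorded in \cite{GS}, and the level set argument in Lemma \ref{lem:trans} also comes from \cite{GS}. To our knowledge, the argument with long pairs is new. It also applies to all essentially non-branching $MCP(K,N)$-spaces, which \cite{So} treats only under a hypothesis on tangent cones (Remark \ref{rem:mcp}).

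\section{Preliminaries.}

\subsection{Optimal transport}
As usual, $\mm$ is a nonzero Radon measure with full support. An $RCD^*(K,N)$-space is proper and geodesic. We parametrize geodesics on $[0,1]$ and write $e_t(\gamma)=\gamma_t$. For probability measures $\mu_0,\mu_1$ of bounded support, $\OptGeo(\mu_0,\mu_1)$ is the set of probability measures $\pi$ on geodesics that minimize $\int d(\gamma_0,\gamma_1)^2\,d\pi$ subject to $e_{0\#}\pi=\mu_0$ and $e_{1\#}\pi=\mu_1$.

\begin{thm}[{\cite[Theorem 1.1, Corollaries 1.4 and 1.6]{GRS}}]\label{thm:grs}
Let $(X,d,\mm)$ be an $RCD^*(K,N)$-space with $N<\infty$, and let $\mu_0,\mu_1$ be as above, with $\mu_0\ll\mm$.
\begin{enumerate}
\item $\OptGeo(\mu_0,\mu_1)$ has exactly one element $\pi$, and $\pi$ is induced by a map: $\pi$-almost every geodesic is determined by its initial point.
\item $e_{t\#}\pi\ll\mm$ for every $t\in[0,1)$.
\item For every $x\in X$, $\mm$-almost every $y$ is joined to $x$ by only one geodesic.
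\end{enumerate}
\end{thm}

\subsection{Groups}
Let $X$ be a proper metric space. By the Arzel\`a--Ascoli theorem, $\Iso(X)$ with the compact-open topology is locally compact and second countable, and it acts properly. Thus, for a closed subgroup $G$, each isotropy group $G_x$ is compact, and each orbit $Gx$ is closed and homeomorphic to $G/G_x$.

\begin{thm}[Gleason--Yamabe; see {\cite[Chapter 1]{Tao}}]\label{thm:gy}
Let $G$ be a locally compact group and $U$ a neighbourhood of the identity. There are an open subgroup $G'$ of $G$ and a compact normal subgroup $H\subset U$ of $G'$ such that $G'/H$ is a Lie group.
\end{thm}

We write $H_j\to\{\Id\}$ if every neighbourhood of the identity contains all but finitely many of the subgroups $H_j$. In a Lie group this forces $H_j$ to be trivial for large $j$. Haar measures of compact groups will have total mass one; they are invariant under left and right translations and under inversion.

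\subsection{Dimension}\label{ss:dim}
The following facts are used only in Sections 5 and 6. We write $\mathcal{H}^k$ for Hausdorff measure.
\begin{itemize}
\item[(D1)] An $RCD^*(K,N)$-space satisfies $MCP(K,N)$ \cite[Corollary 1.5]{GRS}, and so has Hausdorff dimension at most $N$ \cite{Oh,St}.
\item[(D2)] A metric space homeomorphic to a $k$-manifold has positive $\mathcal{H}^k$-measure \cite[Chapter VII]{HW}.
\item[(D3)] If $\mathcal{H}^{k+1}(X)=0$ and $f:X\to\mathbb{R}$ is Lipschitz, then $\mathcal{H}^k(f^{-1}(t))=0$ for almost every $t$ \cite[2.10.25]{Fe}.
\item[(D4)] A connected Riemannian $k$-manifold $M$ has $\dim\Iso(M)\le k(k+1)/2$. If $k\ge1$ and equality holds, $M$ is $\mathbb{R}^k$, $\mathbb{S}^k$, $\mathbb{R}P^k$ or $\mathbb{H}^k$ with a metric of constant curvature \cite[Chapter II, Theorem 3.1]{Ko}.
\end{itemize}

\section{Compact groups of isometries of a geodesic space.}

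Throughout this section $X$ is a proper geodesic space.

\begin{defi}
Let $H\le\Iso(X)$ be a compact subgroup with Haar measure $\lambda$. Put
\[
C(x,y)=\{h\in H : d(x,hy)<d(x,y)\},\qquad
E_H=\{(x,y) : \lambda(C(x,y))>1/2\}.
\]
The elements of $E_H$ are the \emph{long pairs} of $H$.
\end{defi}

The set $E_H$ is Borel by Fubini's theorem. It is symmetric, because $C(y,x)=C(x,y)^{-1}$.

\begin{lem}\label{lem:halves}
If $d(x,z)+d(z,y)=d(x,y)$, then
\[
\one_{E_H}(x,z)+\one_{E_H}(y,z)\le\one_{E_H}(x,y).
\]
\end{lem}

\begin{proof}
If $h\in C(x,z)$, then
\[
d(x,hy)\le d(x,hz)+d(hz,hy)<d(x,z)+d(z,y)=d(x,y).
\]
So $C(x,z)\subset C(x,y)$, and $(x,y)$ is long whenever $(x,z)$ is. By symmetry, $(x,y)$ is also long whenever $(y,z)$ is. Finally, an element $h\in C(x,z)\cap C(y,z)$ would give $d(x,hz)+d(hz,y)<d(x,y)$, which is impossible. These two sets are therefore disjoint, and they cannot both have measure greater than $1/2$.
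\end{proof}

Let $\mathcal{U}\subset X\times X$ be the set of pairs with exactly one midpoint, and denote that midpoint by $z(x,y)=z(y,x)$. Since $X$ is proper, the pairs having two midpoints at distance at least $1/j$ form a closed set. Hence $\mathcal{U}$ is Borel. Properness also makes $z$ continuous on $\mathcal{U}$.

\begin{defi}
A nonzero $\sigma$-finite Borel measure $\mu$ on $X$ is \emph{admissible} if:
\begin{itemize}
\item[(B)] for all $p\ne q$, the bisector $\{x : d(x,p)=d(x,q)\}$ is $\mu$-null;
\item[(M)] for every $x\in X$ and every $\mu$-null Borel set $Z$, $\mu$-almost every $y$ satisfies $(x,y)\in\mathcal{U}$ and $z(x,y)\notin Z$.
\end{itemize}
\end{defi}

Admissibility depends only on the null sets of $\mu$, and it is preserved when $\mu$ is pushed forward by an isometry. If $g$ is an isometry and $gp\ne p$, every fixed point of $g$ lies in the bisector of $p$ and $gp$. So (B) implies that
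\begin{equation}\label{eq:fix}
\mu(\{y : gy=y\})=0\qquad\text{for every isometry } g\ne\Id .
\end{equation}

\begin{lem}\label{lem:average}
If $X$ carries an admissible measure $\mm$, then every compact subgroup $L\le\Iso(X)$ preserves some admissible probability measure.
\end{lem}

\begin{proof}
We may replace $\mm$ by a probability measure with the same null sets. The average $\mu=\int_L g_\#\mm\,dg$ is $L$-invariant, and a Borel set is $\mu$-null exactly when it is $g_\#\mm$-null for almost every $g$. Each $g_\#\mm$ satisfies (B) and (M), and therefore so does $\mu$.
\end{proof}

\begin{lem}\label{lem:half}
Let $H_j\to\{\Id\}$ be infinite compact subgroups of $\Iso(X)$, all preserving a probability measure $\mu$ that satisfies \textup{(B)}. Then $Q(E_{H_j})\to1/2$ for every probability measure $Q\ll\mu\otimes\mu$.
\end{lem}

\begin{proof}
Write $P=\mu\otimes\mu$ and $E_j=E_{H_j}$, and let $\lambda_j$ be the Haar measure of $H_j$. We first show that
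\begin{equation}\label{eq:orbit}
\lambda_j(\{h : (x,hy)\in E_j\})=1/2\qquad\text{for $P$-almost every }(x,y).
\end{equation}
Let $h\neq k$ be elements of $H_j$. By \eqref{eq:fix}, $hy\ne ky$ for almost every $y$. For such $y$, (B) gives $d(x,hy)\ne d(x,ky)$ for almost every $x$. Since $H_j$ is infinite, $\lambda_j$ has no atoms. By Fubini's theorem, for $P$-almost every $(x,y)$ the function $f(h)=d(x,hy)$ thus satisfies $f(h)\ne f(k)$ for $\lambda_j\otimes\lambda_j$-almost every $(h,k)$. This means that its distribution function $F(t)=\lambda_j(\{f<t\})$ is continuous, so $F\circ f$ is uniformly distributed on $[0,1]$. By right invariance,
\[
\lambda_j(C(x,hy))=\lambda_j(\{k : f(kh)<f(h)\})=F(f(h)),
\]
and \eqref{eq:orbit} follows.

Now let $\varphi$ be a bounded continuous function on $X\times X$. Since $H_j$ preserves $\mu$,
\[
\int_{E_j}\varphi\,dP=\int\!\!\int_{H_j}\one_{E_j}(x,hy)\,\varphi(x,hy)\,d\lambda_j(h)\,dP(x,y).
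\]
If $\varphi(x,hy)$ is replaced by $\varphi(x,y)$, the right side becomes $\frac12\int\varphi\,dP$, by \eqref{eq:orbit}. Therefore
\[
\Big|\int_{E_j}\varphi\,dP-\frac12\int\varphi\,dP\Big|
\le\int\!\!\int_{H_j}|\varphi(x,hy)-\varphi(x,y)|\,d\lambda_j(h)\,dP(x,y),
\]
which tends to $0$ by dominated convergence. Bounded continuous functions are dense in $L^1(P)$, and $0\le\one_{E_j}\le1$. Hence $\int_{E_j}\varphi\,dP\to\frac12\int\varphi\,dP$ for all $\varphi\in L^1(P)$. Take $\varphi=dQ/dP$.
\end{proof}

\section{The Lie structure for $RCD^*(K,N)$-spaces.}

The curvature condition enters the proof of Theorem \ref{thm:lie} only through the next lemma.

\begin{lem}\label{lem:rcd}
The measure $\mm$ of an $RCD^*(K,N)$-space, $N<\infty$, is admissible.
\end{lem}

\begin{proof}
Suppose that the bisector of $p\ne q$ has positive measure. Let $\mu_0\ll\mm$ be a probability measure concentrated on a bounded part of it. All couplings of $\mu_0$ with $\mu_1=\frac12(\delta_p+\delta_q)$ have the same cost. So the average of the plans in $\OptGeo(\mu_0,\delta_p)$ and $\OptGeo(\mu_0,\delta_q)$ belongs to $\OptGeo(\mu_0,\mu_1)$. It is not induced by a map, contrary to Theorem \ref{thm:grs}(1). This proves (B).

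Fix $x\in X$ and a null Borel set $Z$. By Theorem \ref{thm:grs}(3), $(x,y)\in\mathcal{U}$ for almost every $y$. Suppose that $\{y : (x,y)\in\mathcal{U},\ z(x,y)\in Z\}$ has positive measure, and let $\mu_0\ll\mm$ be a probability measure concentrated on a bounded part of it. The plan $\pi\in\OptGeo(\mu_0,\delta_x)$ then has $(e_{1/2})_\#\pi(Z)=1$, contrary to Theorem \ref{thm:grs}(2). This proves (M).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Suppose that $\Iso(X)$ is not a Lie group. Applying Theorem \ref{thm:gy} along a decreasing basis of neighbourhoods of the identity, we get open subgroups $G_j$ and compact normal subgroups $H_j\le G_j$ with $G_j/H_j$ a Lie group and $H_j\to\{\Id\}$. Every $H_j$ is infinite, since otherwise $\Iso(X)$ would be locally isomorphic to $G_j/H_j$. For large $j$, the group $H_j$ lies in $G_1$ and has trivial image in the Lie group $G_1/H_1$. So we may assume that $H_j\subset H_1$ for all $j$.

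By Lemmas \ref{lem:rcd} and \ref{lem:average}, there is an admissible probability measure $\mu$ preserved by $H_1$, and hence by every $H_j$. Let $P=\mu\otimes\mu$. By (M), $P(\mathcal{U})=1$, so we can define $Q$ as the image of $P$ under the map
\[
(x,y)\longmapsto(x,z(x,y)).
\]
By symmetry, $Q$ is also the image of $P$ under $(x,y)\mapsto(y,z(x,y))$. Moreover $Q\ll P$. Indeed, if $A$ is a Borel set with $P(A)=0$, then for almost every $x$ the section $A_x$ is $\mu$-null, and then (M) gives $z(x,y)\notin A_x$ for almost every $y$.

Integrating Lemma \ref{lem:halves} against $P$, with $z=z(x,y)$, we obtain
\[
2\,Q(E_{H_j})\le P(E_{H_j}).
\]
By Lemma \ref{lem:half}, the left side tends to $1$ and the right side tends to $1/2$. This contradiction proves the theorem.
\end{proof}

\begin{rem}\label{rem:mcp}
We have shown that $\Iso(X)$ is a Lie group for every proper geodesic space with an admissible measure. For essentially non-branching $MCP(K,N)$-spaces, $1<N<\infty$, parts (1) and (2) of Theorem \ref{thm:grs} are proved in \cite[Theorem 1.1]{CM}. Part (3) follows from (1), since two different measurable selections of geodesics ending at $x$ would give two optimal plans to $\delta_x$. So Lemma \ref{lem:rcd} and Theorem \ref{thm:lie} hold for these spaces too. Some hypothesis on branching is needed, as \cite{So} contains an $MCP(2,3)$-space whose isometry group is not a Lie group.
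\end{rem}

\section{Bounding the dimension of the isometry group.}

From now on $X$ is an $RCD^*(K,N)$-space, $n=\lfloor N\rfloor$, and $G$ is the identity component of the Lie group $\Iso(X)$.

\begin{lem}\label{lem:faithful}
There is a point $x\in X$ such that $G$ acts effectively on $Gx$.
\end{lem}

\begin{proof}
Every compact subgroup of a connected Lie group is conjugate into a fixed compact connected subgroup \cite[Chapter XV]{Ho}. By the maximal torus theorem, there is thus a torus $T\le G$ containing a conjugate of each element of finite order of $G$. Only countably many elements of $T$ have finite order. By \eqref{eq:fix}, some point $x$ is fixed by none of them except $\Id$.

The kernel of the action on $Gx$ is a compact normal subgroup of $G$. If it were nontrivial, it would contain a nontrivial element of finite order and, being normal, one that lies in $T$. That element would fix $x$, a contradiction.
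\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Take $x$ as in Lemma \ref{lem:faithful}, and let $M=G/G_x$ and $k=\dim M$. As $M$ is homeomorphic to $Gx\subset X$, (D1) and (D2) give $k\le n$. Since $G_x$ is compact, $M$ has a $G$-invariant Riemannian metric. The homomorphism $G\to\Iso(M)$ is continuous and injective, so (D4) yields
\begin{equation}\label{eq:dim}
\dim G\le\dim\Iso(M)\le\frac{k(k+1)}2\le\frac{n(n+1)}2 .
\end{equation}
\end{proof}

\section{Spaces with isometry group of maximal dimension.}

Assume now that $\dim G=n(n+1)/2$, and keep $x$ and $M$ as above. All the inequalities in \eqref{eq:dim} are then equalities. So $k=n$, the group $G$ is the identity component of $\Iso(M)$, and $M$ is one of the four spaces in (D4).

\begin{lem}\label{lem:trans}
$X=Gx$.
\end{lem}

\begin{proof}
Otherwise, take a shortest geodesic from the closed set $Gx$ to a point outside it. After applying an element of $G$ and reparametrizing, we have a unit speed geodesic $\gamma$ with $\gamma_0=x$ and $f(\gamma_t)=t$, where $f=d(\cdot,Gx)$.

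As $t\to0$, any limit of the Lie algebras of the groups $G_{\gamma_t}$ lies in the Lie algebra of $G_x$, by continuity of the action. Hence $\dim G\gamma_t\ge n$ for all small $t$. Since $G\gamma_t\subset f^{-1}(t)$, (D2) gives $\mathcal{H}^n(f^{-1}(t))>0$ for all small $t>0$. This contradicts (D3), because $\mathcal{H}^{n+1}(X)=0$ by (D1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:trans} we may identify $X$ with $M$ as topological spaces. Let $\rho$ be the Riemannian distance. In each of the four spaces, $G$ is transitive on the unordered pairs of points at a given $\rho$-distance. Hence $d=\Phi\circ\rho$ for a function $\Phi$ with $\Phi(s)\to\Phi(0)=0$ as $s\to0$.

Cut a $\rho$-geodesic of length $t$ into pieces of length $s$ and a remainder of length $r<s$. This gives $\Phi(t)\le(t/s)\Phi(s)+\Phi(r)$, and so $\Phi(t)/t\le\liminf_{s\to0}\Phi(s)/s$. It follows that
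\[
\lim_{s\to0}\frac{\Phi(s)}{s}=c:=\sup_{t>0}\frac{\Phi(t)}{t}\in(0,\infty].
\]
The $d$-length of any nonconstant curve is therefore $c$ times its $\rho$-length. Both $d$ and $\rho$ are geodesic metrics, so $c<\infty$ and $d=c\rho$.
\end{proof}

\end{document}
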